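\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\GG}{\mathbb G}
\newcommand{\T}{\mathsf T}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Exact asymptotics for the fastest decay of random walks under slowly varying moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group of polynomial volume growth. We determine, up to a factor $1+o(1)$, the smallest probability of return at time $2n$ of a symmetric random walk on $G$ subject to a bound on its weak or strong $\rho$-moment, when $r\rho'(r)$ is slowly varying. The group enters only through its degree of growth and one constant attached to its asymptotic cone. A single measure is asymptotically extremal in the weak case, and no measure is in the strong case. For arbitrary $\rho$, we determine both quantities up to factors that depend on neither $\rho$ nor $n$.
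\end{abstract}

\section{Introduction}

Throughout, $G$ is an infinite finitely generated group with word-length $|\cdot|$, balls $B(r)=\{g:|g|\le r\}$ and volume function $V(r)=\#B(r)$. We write $f_1\sim f_2$ if $f_1/f_2\to1$, and $f_1\asymp f_2$ if this ratio lies between two positive constants. The coarser relation $f_1\simeq f_2$ also allows constant factors in the argument. We assume that $G$ has polynomial growth of degree $D$, that is, $V(r)\asymp(1+r)^D$.

A \emph{gauge} is an unbounded nondecreasing function $\rho:[0,\infty)\to[1,\infty)$ with $\rho(0)=1$. The following invariants are due to Bendikov and Saloff-Coste \cite{BSC}. We normalize them as in \cite{SZ1}.

\begin{defin}
With $\mu$ ranging over symmetric probability measures on $G$, set
\begin{align*}
\Phi_{G,\rho}(n)&=\inf\Big\{\mu^{(2n)}(e):\ \sum_g\rho(|g|)\mu(g)\le2\Big\},\\
\widetilde\Phi_{G,\rho}(n)&=\inf\Big\{\mu^{(2n)}(e):\ \sup_{s>0}\,s\,\mu(\{g:\rho(|g|)>s\})\le2\Big\}.
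\end{align*}
We call the two constraints the strong and the weak moment condition.
\end{defin}

For $\rho_\alpha(r)=(1+r)^\alpha$, $0<\alpha<2$, it is known from \cite{BSC} that $\widetilde\Phi_{G,\rho_\alpha}(n)\simeq n^{-D/\alpha}$. Slowly varying gauges were treated by Saloff-Coste and Zheng. Set $\log_{[0]}r=r$ and $\log_{[k]}r=\log(1+\log_{[k-1]}r)$.

\begin{theo}[{\cite[Theorems 1.7 and 5.1]{SZ1}}]\label{th-SZ}
Suppose that $1/\rho(r)=2\int_{r^2}^\infty\frac{dt}{t\ell(t)}$ for large $r$, with $\ell$ continuous, increasing and slowly varying. Let $\varphi$ be a symmetric probability measure with $\varphi(g)\asymp(1+|g|)^{-D}/\ell(1+|g|^2)$. Then $\widetilde\Phi_{G,\rho}(n)\simeq\varphi^{(2n)}(e)$. For $\rho=(1+\log_{[k]})^\beta$, $\beta>0$, this gives
$$-\log\widetilde\Phi_{G,\rho}(n)\asymp\begin{cases}n^{1/(1+\beta)}&\text{if }k=1,\\ n/(\log_{[k-1]}n)^\beta&\text{if }k\ge2.\end{cases}$$
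\end{theo}

In \cite{SZ2} the same authors use spectral profiles to obtain lower bounds for general gauges on general groups. These results also allow a change of time by a constant factor. For logarithmic gauges they therefore leave the constant in the exponent undetermined, and they do not detect $D$. Both papers point out that $\Phi_{G,\rho}$ is less well understood: the behavior of $\Phi_{\mathbb Z,\rho_\alpha}$ is left open, as is the existence of a measure witnessing the behavior of $\Phi_{G,\rho}$ (see \cite[Remark 1.8]{SZ1}).

Our aim is to find asymptotic equivalents for both invariants under the hypothesis
\begin{equation}\label{H}
\rho\in\mathcal C^1([0,\infty)),\quad\rho'>0,\quad r\mapsto r\rho'(r)\text{ is slowly varying at infinity.}
\end{equation}
The gauges of Theorem \ref{th-SZ} have $r\rho'(r)=4\rho(r)^2/\ell(r^2)$ for large $r$, so they satisfy (\ref{H}) up to a modification on a bounded interval. The gauges $(1+\log_{[k]})^\beta$ satisfy it as they stand.

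Let $G_\infty$ be the asymptotic cone of $(G,|\cdot|)$. It is a Carnot group, with dilations $\delta_u$ and a homogeneous norm $\|\cdot\|$. Normalize its Haar measure so that the unit ball has measure $\lim V(r)/r^D$. Set
\begin{equation}\label{kappa}
\Lambda_a(x)=D\int_0^\infty\big(a(\delta_ux)-\mathbf 1_{u<1}\big)\frac{du}u,\qquad
\kappa=\sup_a\ \essinf_{\|x\|<1}\ \exp(\Lambda_a(x)-1).
\end{equation}
The supremum is over the real continuous positive definite functions $a$ with $a(e)\le1$ for which convolution by $a$ is a contraction of $L^2(G_\infty)$. We shall see that $0<\kappa<\infty$.

\begin{theo}\label{th-main}
Let $\rho$ be a gauge satisfying \emph{(\ref{H})}. As $n\to\infty$, the following holds.
\begin{enumerate}
\item We have
$$\widetilde\Phi_{G,\rho}(n)\sim\kappa D\int_1^\infty\Big(1-\frac2{\rho(r)}\Big)_+^{2n}\frac{dr}{r^{D+1}}.$$
There is one symmetric probability measure $\mu$ which satisfies the weak moment condition and has $\mu^{(2n)}(e)\sim\widetilde\Phi_{G,\rho}(n)$.
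\item We have
$$\Phi_{G,\rho}(n)\sim\kappa D\,\max_{R>0}\ \frac{(\rho(R)-2)_+^{2n}}{\Big(\int_0^R\big[r^{D+1}\rho'(r)^{2n}\big]^{\frac1{2n-1}}dr\Big)^{2n-1}}.$$
Every symmetric probability measure $\mu$ with $\sum\rho(|g|)\mu(g)<\infty$ satisfies $\mu^{(2n)}(e)/\Phi_{G,\rho}(n)\to\infty$.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor-log}
For $\rho(r)=1+\log(1+r)$,
$$\widetilde\Phi_{G,\rho}(n)\sim\kappa\sqrt{2\pi}\,(Dn)^{1/4}e^{-4\sqrt{Dn}},\qquad
\Phi_{G,\rho}(n)\sim2\kappa e^{-D/3}(Dn)^{1/2}e^{-2\sqrt{Dn}}.$$
For $\rho=(1+\log_{[1]})^\beta$, $\beta>0$,
\begin{align*}
-\log\widetilde\Phi_{G,\rho}(n)&\sim(1+1/\beta)\,(4\beta D^\beta n)^{1/(1+\beta)},\\
-\log\Phi_{G,\rho}(n)&\sim(2(1+\beta)D^\beta n)^{1/(1+\beta)}.
\end{align*}
For $\rho=(1+\log_{[k]})^\beta$, $k\ge2$, the last two quantities are equivalent to $4n/(\log_{[k-1]}n)^\beta$ and $2n/(\log_{[k-1]}n)^\beta$, respectively.
\end{cor}

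\begin{rem}
On $\mathbb Z$ with generators $\pm1$, we have $\kappa=e^{-\gamma_E}/\pi$, where $\gamma_E$ is Euler's constant (Example \ref{ex-Z}). For general $G$ we have no formula simpler than (\ref{kappa}).
\end{rem}

Slow variation of $\rho$ alone is not enough for Theorem \ref{th-main}; see Example \ref{ex-step}. With no regularity at all, one can still find both invariants up to bounded factors, with no change of time. For a random variable $R$ with values in $\{0,1,2,\dots\}$ and independent copies $R_i$ of it, set
$$\Psi_n(R)=\E\big[(1+R_1^2+\dots+R_{2n}^2)^{-D/2}\big].$$

\begin{theo}\label{th-all}
For all gauges $\rho$ and all $n\ge1$, with constants depending only on $(G,|\cdot|)$,
$$\widetilde\Phi_{G,\rho}(n)\asymp\Psi_n(R_\rho),\qquad\Phi_{G,\rho}(n)\asymp\inf\{\Psi_n(R):\E\rho(R)\le2\},$$
where $\PP(R_\rho\ge k)=\min\{1,2/\rho(k)\}$. In particular, for each $\alpha\in(0,2]$ we have $\Phi_{G,\rho_\alpha}(n)\asymp n^{-D/\alpha}$.
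\end{theo}

Comparison of Dirichlet forms loses a constant factor in time, so we work with partial sums of eigenvalues instead. Section 2 relates these to the probability of return by means of two classical tools, Ky Fan's maximum principle \cite{Fan} and the inequalities of Hardy, Littlewood and P\'olya \cite{HLP}. Section 3 proves Theorem \ref{th-all}. Section 4 passes to the asymptotic cone and applies the minimax theorem to (\ref{kappa}). In Section 5, one side of the minimax yields test functions on $G$ and the other yields nearly extremal measures. Section 6 proves Theorem \ref{th-main} and its corollary.

From now on $N=2n$, all functions are real, and $\mathbf e$ denotes an exponential random variable of mean $1$.

\section{Test functions and Hardy's inequality}

Let $\Gamma$ be a second countable locally compact group, amenable and unimodular, with a fixed Haar measure (counting measure if $\Gamma=G$). Positive definite functions are understood to be continuous and symmetric. For $v\ge0$, let $\A_v(\Gamma)$ be the set of positive definite $a$ such that $a(e)\le1$ and
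\begin{equation}\label{Av}
0\le\ip{f*a}f\le v\|f\|_2^2\qquad\text{for all }f\in\mathcal C_c(\Gamma).
\end{equation}

\begin{lem}\label{lem-A}
Let $a\in\A_v$.
\begin{enumerate}
\item If $\eta\in\mathcal C_c$ is a symmetric probability density, then $\eta*a*\eta\in\A_v$. If $b$ is positive definite and $b(e)\le1$, then $ab\in\A_v$.
\item We have $\|a\|_2^2\le v$, and $\ip ab\le\min\{v,w\}$ for $b\in\A_w$.
\item A symmetric measurable function which is bounded by $1$ in absolute value and satisfies \emph{(\ref{Av})} agrees a.e.\ with an element of $\A_v$. The set $\A_v$ is convex and weakly compact in $L^2$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, apply (\ref{Av}) to $f*\eta$. Next, write $b(x^{-1}y)=\sum_if_i(x)f_i(y)$ with continuous $f_i$, so that $\sum f_i^2\le1$. Then
$$\ip{f*(ab)}f=\sum_i\ip{(ff_i)*a}{ff_i}\in[0,v\|f\|_2^2].$$
The left side equals $\int ab\,(\check f*f)$, where $\check f(x)=f(x^{-1})$. By amenability there are $f\ge0$ with $\|f\|_2=1$ and $\check f*f\to1$ pointwise. Fatou's lemma with $b=a$ gives $\|a\|_2^2\le v$. Dominated convergence then gives $\ip ab\le v$ for $b\in\A_w$, and (2) follows by symmetry. Finally, a bounded function of positive type has a continuous version \cite[Section 3.3]{Fo}. So $\A_v$ is bounded, closed and convex in $L^2$.
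\end{proof}

Now take $\Gamma=G$. The bounded operators on $\ell^2(G)$ that commute with left translations carry the trace $\tau(A)=\ip{A\mathbf 1_e}{\mathbf 1_e}$. Write $\T_hf=f*h$. The map $a\mapsto\T_a$ identifies $\A_v(G)$ with the set of such operators satisfying $0\le A\le v$ and $\tau(A)\le1$.

For symmetric $h\in\ell^1(G)$, let $\lambda_h\ge0$ be the nonincreasing right-continuous function on $(0,\infty)$ for which $\{\lambda_h>y\}$ has length $\tau(\mathbf 1_{\T_h>y})$ for all $y\ge0$. If $\mu$ is a symmetric probability measure, then
\begin{equation}\label{trace}
\mu^{(N)}(e)=\tau(\T_\mu^N)\ge\int_0^\infty\lambda_\mu^N.
\end{equation}
Equality holds if $\mu(e)\ge1/2$, because then $\T_\mu\ge0$. Ky Fan's principle takes the form
\begin{equation}\label{KF}
\K_h(v):=\sup_{a\in\A_v(G)}\ip ah=v\int_0^{1/v}\lambda_h.
\end{equation}
Indeed, with $y=\lambda_h(1/v)$, we have $\ip ah=\tau(\T_a\T_h)\le y+v\tau((\T_h-y)_+)$, which is the right side. Equality holds for $\T_a=v(\mathbf 1_{\T_h>y}+\theta\mathbf 1_{\T_h=y})$ with a suitable $\theta\in[0,1]$. Note that $\K_h(v)$ is nondecreasing in $v$ and subadditive in $h$.

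\begin{pro}\label{pro-Hardy}
Let $\mu$ be a symmetric probability measure, $Z$ a real random variable without atoms, and $H\ge0$ a measurable function. Suppose that for each $t\ge t_0$ there is a finitely supported positive definite $\psi$ with
$$\ip\psi\mu\ge H(t),\qquad\K_\psi(e^{t+y})\le e^{t+y}\,\PP(Z\ge y)\quad\text{for all }y\in\mathbb R.$$
Then $\int_{t_0}^\infty H(t)^Ne^{-t}dt\le(\E e^{Z/N})^N\mu^{(N)}(e)$.
\end{pro}
\begin{proof}
Write $\T_\psi=\int_0^\infty P_y\,dy$ with $P_y=\mathbf 1_{\T_\psi>y}$. By (\ref{KF}), $\tau(P_y\T_\mu)\le\int_0^{\tau(P_y)}\lambda_\mu$. Hence $\ip\psi\mu\le\int\lambda_\psi\lambda_\mu$. The hypothesis says that $\int_0^s\lambda_\psi\le\PP(e^{-t-Z}<s)$ for all $s$. Since the sets $\{\lambda_\mu>y\}$ are intervals $(0,s)$, we get $H(t)\le\E\lambda_\mu(e^{-t-Z})$. The function $t\mapsto\lambda_\mu(e^{-t-z})$ has norm $e^{z/N}\|\lambda_\mu\|_N$ in $L^N(\mathbb R,e^{-t}dt)$. Conclude by Minkowski's inequality and (\ref{trace}).
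\end{proof}

\begin{pro}\label{pro-major}
Let $\mu$ be a symmetric probability measure with $\mu(e)\ge1/2$. Let $F:\mathbb R\to[0,1]$ be nondecreasing, $\gamma\in\mathbb R$ and $0\le t_1<t_2\le\infty$. If $\K_\mu(e^t)\le\E F(t+\gamma+\mathbf e)$ for $t_1\le t<t_2$, then
$$\mu^{(N)}(e)\le\K_\mu(e^{t_1})^N+e^\gamma\int_\gamma^{t_2+\gamma}F(t)^Ne^{-t}dt+e^{-t_2}.$$
\end{pro}
\begin{proof}
Set $H(t)=\max\{\K_\mu(e^{t_1}),F(t+\gamma)\}$ for $t<t_2$, and $H(t)=1$ otherwise. Then $\K_\mu(e^t)\le\E H(t+\mathbf e)$ for all $t\ge0$. With $h(s)=H(-\log s)$, this says that $\int_0^s\lambda_\mu\le\int_0^sh$ for $s\le1$. As $\lambda_\mu^{N-1}$ is nonincreasing, $\int_0^1\lambda_\mu^N\le\int_0^1\lambda_\mu^{N-1}h$. H\"older's inequality gives $\int_0^1\lambda_\mu^N\le\int_0^1h^N=\int_0^\infty H^Ne^{-t}dt$, and the claim follows.
\end{proof}

\section{Uniform measures on balls and arbitrary gauges}

For $r\ge1$ set
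$$\xi_r(g)=(1-|g|/r)_+,\qquad\zeta_r=\xi_r/\|\xi_r\|_1,\qquad\chi_r=\xi_r*\xi_r/\|\xi_r\|_2^2.$$
Translation by $g$ on either side changes $\xi_r$ by at most $|g|/r$, at no more than $2V(r)$ points. Also $\xi_r\ge1/2$ on $B(r/2)$, and $\|\chi_r\|_1\le V(r)$. Therefore
\begin{equation}\label{tent}
\chi_r\in\A_{C_1r^D}(G),\quad\chi_r(g)\ge\Big(1-C_1\frac{|g|^2}{r^2}\Big)_+,\quad\|\zeta_r(g^{-1}\cdot)-\zeta_r\|_1\le C_1\frac{|g|}r
\end{equation}
for a constant $C_1\ge1$.

Let $\mathbf u_r$ be the uniform measure on $B(r)$. The use of mixtures of these measures goes back to Varopoulos and Saloff-Coste; see the account in \cite{BSC}. The upper bound below is of Kolmogorov--Rogozin type, and its proof follows Nash's method \cite{Nash}.

\begin{theo}\label{th-tail}
There are $c,C\in(0,\infty)$, depending only on $(G,|\cdot|)$, such that the following holds for all $n\ge1$.
\begin{enumerate}
\item If $X$ has a symmetric law $\mu$, then $\mu^{(2n)}(e)\ge c\Psi_n(|X|)$.
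\item If $\mu=\sum_k\PP(R=k)\mathbf u_k$, then $\mu^{(2n)}(e)\le C\Psi_n(R)$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Let $X_1,\dots,X_N$ be independent with law $\mu$, and $\Sigma=\sum|X_i|^2$. By (\ref{tent}),
$$\ip{\chi_r}\mu^N=\E\prod_i\chi_r(X_i)\ge\tfrac12\PP(2C_1\Sigma\le r^2).$$
By Lemma \ref{lem-A}(2), Proposition \ref{pro-Hardy} applies with $\psi=\chi_r$, $e^t=C_1r^D$ and $Z=\mathbf e$. Since $(\E e^{\mathbf e/N})^N=(1-1/N)^{-N}\le4$, it gives
$$8C_1\mu^{(N)}(e)\ge\E\big[\max\{1,2C_1\Sigma\}^{-D/2}\big].$$

(2) For a probability measure $f$, put $y(f)=\|f\|_2^{-4/D}\ge1$. We claim that
\begin{equation}\label{step}
y(f*\mathbf u_r)\ge y(f)+cr^2\qquad\text{for all integers }r\ge1.
\end{equation}
Fix $c_0>0$ with $V(r)^{2/D}\ge c_0r^2$ for all real $r\ge0$, and define $M$ by $c_0M^2=16y(f)$. If $r\ge M$, then $y(f*\mathbf u_r)\ge c_0r^2\ge y(f)+c_0r^2/2$.

Suppose that $r<M$. The function $d(g)=\|f(\cdot\,g)-f\|_2$ is symmetric and subadditive, and
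$$\mathcal E:=\|f\|_2^2-\|f*\mathbf u_r\|_2^2=\tfrac12\sum_gd(g)^2\mathbf u_r^{(2)}(g).$$
If $|g|\le r$, then $B(r)\cap gB(r)$ contains a ball of radius $\lfloor r/2\rfloor$. Hence $\mathbf u_r^{(2)}\ge c\mathbf u_r$. Averaging $d(g)^2\le2d(h)^2+2d(g^{-1}h)^2$ over $h$ in this intersection gives $d(g)^2\le C\mathcal E$ on $B(r)$. So $d(g)^2\le C(M/r)^2\mathcal E$ on $B(M)$. As $\|f*\mathbf u_M\|_2\le V(M)^{-1/2}\le\|f\|_2/2$, we obtain
$$\|f\|_2^2\le4\|f-f*\mathbf u_M\|_2^2\le Cy(f)r^{-2}\mathcal E.$$
Since $y(f*\mathbf u_r)=y(f)(1-\mathcal E/\|f\|_2^2)^{-2/D}$, this proves (\ref{step}).

We deduce that $\|\mathbf u_{r_1}*\dots*\mathbf u_{r_N}\|_\infty\le C(1+\Sigma)^{-D/2}$, where now $\Sigma=\sum r_i^2$. If some $r_i^2\ge\Sigma/3$, use the bound $1/V(r_i)$. Otherwise cut the product into two consecutive blocks, each carrying at least $\Sigma/3$, iterate (\ref{step}) in each block and apply the Cauchy--Schwarz inequality. Averaging over $r_i=R_i$ proves (2).
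\end{proof}

\begin{proof}[Proof of Theorem \ref{th-all}]
The weak moment condition is equivalent to
\begin{equation}\label{weak}
\mu(\{|g|\ge k\})\le2/\rho(k)\qquad\text{for all integers }k\ge1.
\end{equation}
This says that $|X|$ is stochastically dominated by $R_\rho$. Under the measure of Theorem \ref{th-tail}(2), the word-length is stochastically dominated by $R$. So both general estimates follow from Theorem \ref{th-tail}.

If $\E\rho_\alpha(R)\le2$, then $\E(1+\sum R_i^2)^{\alpha/2}\le1+2N$, and Jensen's inequality gives $\Psi_n(R)\ge(1+2N)^{-D/\alpha}$. Conversely, for large $N$, let $J$ be maximal with $D\sum_{j=0}^J\rho_\alpha(2^j)\le N$. Then $2^J\asymp N^{1/\alpha}$. Let $R$ take each of the values $1,2,4,\dots,2^J$ with probability $D/N$, and the value $0$ otherwise. We have $\E\rho_\alpha(R)\le2$ and $\PP(\max R_i\le2^j)\le e^{-D(J-j)}$. Hence $\Psi_n(R)\le\sum_{j=0}^J2^{-Dj}e^{-D(J-j)}\le C2^{-DJ}$.
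\end{proof}

\begin{exa}\label{ex-step}
Consider the slowly varying gauge equal to $j$ on $[2^{j^4},2^{(j+1)^4})$ for $j\ge2$, and to $1$ on $[0,2^{16})$. Then $R_\rho=2^{(j+1)^4}-1$ with probability $2/(j(j+1))$, $j\ge2$. The right side of Theorem \ref{th-main}(1) equals $\kappa\E(1+\max R_i)^{-D}$, which is at least $c3^{-N}$. The levels $j>N^{1/3}$ contribute at most $2^{-N^{4/3}}$ to this expectation and to $\Psi_n(R_\rho)$. Given that the maximum is at a level $j\le N^{1/3}$, the number of indices attaining it tends to infinity in probability, uniformly in $j$. Thus $\Psi_n(R_\rho)=o(\E(1+\max R_i)^{-D})$. For this gauge, the formula of Theorem \ref{th-main}(1) fails even up to constants.
\end{exa}

\section{Test functions on the asymptotic cone}

We first recall the scaling limit of $G$. By Gromov's theorem \cite{Gr}, $G$ has a torsion-free nilpotent normal subgroup $G_0$ with finite quotient $Q$. Let $\mathbb L$ be the Malcev completion of $G_0$, identified with its Lie algebra $\mathfrak l$. Conjugation by $G$ extends to $\mathbb L$, and $G$ embeds in the Lie group $(\mathbb L\rtimes G)/\{(h^{-1},h):h\in G_0\}$. A maximal compact subgroup of this group meets every component and meets $\mathbb L$ trivially. We may therefore regard $G$ as a cocompact lattice in $\mathbb L\rtimes Q$.

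Choose $Q$-invariant complements $\mathfrak m_i$ of $\mathfrak l^{i+1}$ in $\mathfrak l^i$ along the lower central series. Let $\delta_r$ act on $\mathfrak l\times Q$ by multiplying $\mathfrak m_i$ by $r^i$ and fixing the second coordinate. Its Jacobian is $r^D$, by the Bass--Guivarc'h formula. As $r\to\infty$, the products $\delta_{1/r}(\delta_rx\cdot\delta_ry)$ converge locally uniformly. The limit makes $\mathfrak l\times Q$ an amenable unimodular group $\GG=G_\infty\rtimes Q$, on which the $\delta_r$ are automorphisms.

The word distance of $G$, restricted to $G_0$, is left-invariant, proper and asymptotically geodesic. For such a distance, Pansu's theorem (\cite{Pa}; see also \cite[Theorem 1.4 and Section 6]{Br}) provides a left-invariant Carnot--Carath\'eodory distance on $G_\infty$ whose norm satisfies $\|\delta_rx\|=r\|x\|$, and $\|h\|/|h|\to1$ as $h\to\infty$ in $G_0$. Put $\|(x,q)\|=\|x\|$ and define $\pi_r:G\to\GG$ by $\pi_rg=\delta_{1/r}g$. Equip $\GG$ with the product of Lebesgue and counting measure, normalized so that $G_0$ has covolume $1$ in $\mathbb L$. As $r\to\infty$, for each fixed $K$, we have:
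\begin{itemize}
\item[(P1)] $\pi_r(g^{-1})=(\pi_rg)^{-1}$, and the Euclidean distance between $\pi_r(gh)$ and $(\pi_rg)(\pi_rh)$ tends to $0$ uniformly over $g,h\in B(Kr)$.
\item[(P2)] $\|g\|/|g|\to1$ as $g\to\infty$ in $G$. Hence $\|\pi_rg\|-|g|/r\to0$ uniformly on $B(Kr)$.
\item[(P3)] $r^{-D}\sum_gf(\pi_rg)\to\int_\GG f$ for $f\in\mathcal C_c(\GG)$.
\end{itemize}
Here (P1) restates the convergence of the products. Property (P2) passes from $G_0$ to its finitely many cosets by (P1). Property (P3) is the convergence of the Riemann sums given by a bounded fundamental domain. It follows that $\|\cdot\|$ is symmetric and subadditive on $\GG$, and that its unit ball has measure $\lim V(r)/r^D$.

\begin{lem}\label{lem-limit}
Let $r_j\to\infty$, $v_j\to v\in[0,\infty)$ and $a_j\in\A_{v_jr_j^D}(G)$. There is $a\in\A_v(\GG)$ such that, along a subsequence,
$$r_j^{-D}\ip{a_j}{f\circ\pi_{r_j}}\to\ip af\qquad\text{for all }f\in\mathcal C_c(\GG).$$
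\end{lem}
\begin{proof}
Since $|a_j|\le1$, (P3) gives a subsequential limit $a$, which is a symmetric measurable function with $|a|\le1$. Put $f_j=f\circ\pi_{r_j}$. By (P1), (P3) and uniform continuity,
$$r_j^{-D}\sum_hf_j(h)f_j(hg)-\int f(x)f(x\,\pi_{r_j}g)\,dx\to0$$
uniformly in $g$. By (P2), both terms vanish outside a ball $B(Kr_j)$. Hence $\ip{f*a}f=\lim r_j^{-2D}\ip{f_j*a_j}{f_j}\in[0,v\|f\|_2^2]$. Apply Lemma \ref{lem-A}(3).
\end{proof}

For $a\in\A_1(\GG)$ and $s\in\mathbb R$, set $a_s=a\circ\delta_{e^{-s/D}}$. Then $a_s\in\A_{e^s}(\GG)$ and $\|a_s\|_2=e^{s/2}\|a\|_2$. So, for $L\ge0$, the integral
$$k_{a,L}=\int_{-\infty}^La_s\,ds$$
converges a.e.\ and in $L^2$, and it is a bounded linear function of $a\in L^2$. Since $a\le1$, the functions $k_{a,L}-L$ decrease as $L\to\infty$. Their limit is the function $\Lambda_a$ given by (\ref{kappa}), which is thus defined a.e.\ with values in $[-\infty,\infty)$. It satisfies $\Lambda_a(\delta_ux)=\Lambda_a(x)-D\log u$. Set
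$$\sigma=\sup_{a\in\A_1(\GG)}\ \essinf_{\|x\|<1}\Lambda_a(x).$$
Let $\mathcal P$ be the set of symmetric continuous probability densities on $\GG$ with compact support in $\{\|x\|<1\}$.

\begin{pro}\label{pro-minimax}
The number $\sigma$ is finite and equals $1+\log\kappa$. For every $\ep>0$:
\begin{enumerate}
\item There is $a\in\A_1(\GG)$ such that $k_{a,L}(x)\ge L+\sigma-\ep-D\log\|x\|$ a.e., for all $L\ge0$.
\item There are $\phi\in\mathcal P$ and $L_0$ such that $\ip{k_{a,L}}\phi\le L+\sigma+\ep$ for all $a\in\A_1(\GG)$ and $L\ge L_0$.
\end{enumerate}
\end{pro}
\begin{proof}
We have $\Lambda_a\le k_{a,0}$ and $\|k_{a,0}\|_2\le2$, so $\sigma<\infty$. Lemma \ref{lem-limit} and (\ref{tent}) produce $a\in\A_1(\GG)$ with $a(x)\ge(1-C\|x\|^2)_+$, so $\sigma>-\infty$.

If $a(q)<1$ for some $q\in Q$, then $\Lambda_a=-\infty$ a.e.\ on the component of $q$. Otherwise the positive definite function $a$ is bi-invariant under $Q$, so $a(x,q)=\bar a(x)$ with $\bar a$ invariant under $Q$. For such a pair, convolution by $a$ on $\GG$ has the same norm as convolution by $\bar a$ on $G_\infty$ with $\#Q$ times Lebesgue measure. This is the measure used in (\ref{kappa}). Averaging a competitor in (\ref{kappa}) over $Q$ does not decrease the essential infimum. Hence $\sigma=1+\log\kappa$.

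For (1), take $a$ with $\Lambda_a\ge\sigma-\ep$ a.e.\ on the unit ball. Then use the homogeneity of $\Lambda_a$ and $k_{a,L}\ge L+\Lambda_a$.

For (2), first fix $a$. For some $L$, the symmetric function $k_{a,L}-L$ is less than $\sigma+\ep$ on a subset of the unit ball of positive measure. So $\ip{k_{a,L}}\phi-L<\sigma+\ep$ for some $\phi\in\mathcal P$. This inequality defines a weakly open set of functions $a$, and it persists when $L$ increases. By compactness, there are $L_0$ and $\phi_1,\dots,\phi_p$ such that $\min_i\ip{k_{a,L_0}}{\phi_i}\le L_0+\sigma+\ep$ for all $a\in\A_1(\GG)$. By the minimax theorem for a separately continuous bilinear function on two compact convex sets \cite{Si}, one convex combination of the $\phi_i$ works for all $a$.
\end{proof}

\begin{exa}\label{ex-Z}
For $G=\mathbb Z$ with generators $\pm1$, we have $\GG=\mathbb R$. The competitors with $a(0)=1$ are the functions $a(x)=\int\cos(\xi x)p(\xi)d\xi$, where $p\le1/(2\pi)$ is an even probability density. The cosine integral gives
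$$\Lambda_a(x)=-\gamma_E-\log|x|-\int\log|\xi|\,p(\xi)d\xi.$$
The best $p$ is uniform on $[-\pi,\pi]$. Thus $\sigma=1-\gamma_E-\log\pi$ and $\kappa=e^{-\gamma_E}/\pi$.
\end{exa}

\section{Probability of return bounds with the sharp constant}

We measure scales by $t=D\log r$, and write $F_\mu(t)=\mu(B(e^{t/D}))$.

\begin{pro}\label{pro-low}
For every $\ep>0$ there are $t_0$, $N_0$ and a random variable $Y$, with $\E Y=0$ and $\E e^{|Y|/D}<\infty$, such that
$$\mu^{(N)}(e)\ge\kappa e^{-3\ep}\int_{t_0}^\infty\big(\E F_\mu(t+Y)\big)^Ne^{-t}dt$$
for all symmetric probability measures $\mu$ on $G$ and all even $N\ge N_0$.
\end{pro}
\begin{proof}
Take $a$ from Proposition \ref{pro-minimax}(1), put $\sigma'=\sigma-\ep$, and fix $\eta\in\mathcal P$. Let $L$ be large. In this proof, $C$ and the $O$-constants depend on neither $L$ nor $r$, and $r$ is taken large in terms of $L$.

\emph{Step 1: a test function on $G$.} Set
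$$b=\eta*k_{a,L}*\eta=\int_{-\infty}^L\eta*a_s*\eta\,ds.$$
The integrand is bounded by $\min\{1,\|\eta\|_2e^{s/2}\}$. Thus $b$ is positive definite, and
$$b(e)\le L^*:=L+C_0,\qquad b(x)\ge L+\sigma'-D\log(2+\|x\|),$$
where $C_0=2\|\eta\|_2$. Define $M$ by $D\log(3+2M)=L+\sigma'$, and put
$$\psi^0_r(g)=\|\xi_{Mr}\|_2^{-2}\sum_{h\in G}\xi_{Mr}(h)\,\xi_{Mr}(hg)\,b\big((\pi_rh)^{-1}\pi_r(hg)\big).$$
Replacing $h$ by $hg_1$ shows that $\psi_r^0(g_1^{-1}g_2)$ is a sum of positive semidefinite kernels. So $\psi^0_r$ is positive definite on $G$. It is supported in $B(2Mr)$, and $\psi_r^0(e)=b(e)$. By (P1),
\begin{equation}\label{close}
\|\psi^0_r-\chi_{Mr}\cdot(b\circ\pi_r)\|_\infty\to0\qquad(r\to\infty).
\end{equation}
For large $r$, the argument of $b$ in each nonzero term has norm at most $1+|g|/r$. Hence $\psi_r^0(g)\ge\vartheta(|g|/r)$, where
$$\vartheta(u)=(1-C_1u^2/M^2)_+\,\big(L+\sigma'-D\log(3+u)\big)_+.$$

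Now let $\psi^1_r=\zeta_r*\psi^0_r*\zeta_r$. Then $\psi_r^1(g)\ge\vartheta(2+|g|/r)$. In particular $0\le L^*-\psi^1_r(e)\le C$. With $f=\zeta_r(g^{-1}\cdot)-\zeta_r$, (\ref{tent}) also gives
$$\psi_r^1(e)-\psi_r^1(g)=\tfrac12\ip{f*\psi_r^0}f\le\tfrac12L^*\|f\|_1^2\le CL^*|g|^2/r^2.$$
Our test function is
$$\psi_r=\big(\psi_r^1+(L^*-\psi_r^1(e))\chi_r\big)/L^*.$$
It is positive definite and finitely supported, and $\psi_r(e)=1$.

\emph{Step 2: a pointwise lower bound.} By Step 1, $\psi_r(g)\ge\omega(D\log(|g|/r))$, where
$$\omega(y)=\max\big\{1-Ce^{2y/D},\ \vartheta(2+e^{y/D})/L^*\big\}.$$
This continuous function decreases from $1$ to $0$. So $\omega(y)=\PP(Y'\ge y)$ for a random variable $Y'$, which is bounded above and has $\E e^{|Y'|/D}<\infty$. Therefore
\begin{equation}\label{point}
\ip{\psi_r}\mu\ge\E F_\mu(t+Y'),\qquad t=D\log r.
\end{equation}

For $y\le0$ we have $1-\omega(y)\le C\min\{1/L,e^{2y/D}\}$, so $\int_{-\infty}^0(1-\omega)=O(L^{-1}\log L)$. For $y\ge0$, use $D\log(5+e^{y/D})\le y+5De^{-y/D}$ and $M\asymp e^{L/D}$ to get
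$$\vartheta(2+e^{y/D})\ge(L+\sigma'-y)_+\big(1-Ce^{-2(L-y)/D}\big)-5De^{-y/D}.$$
The integral of the right side over $y\ge0$ is $(L+\sigma')^2/2-O(1)$. Dividing by $L^*$, we find
\begin{equation}\label{EY}
\E Y'\ge\frac{L-C_0}2+\sigma'-O\Big(\frac{\log L}L\Big).
\end{equation}

\emph{Step 3: a spectral upper bound.} Put $\Omega(v)=\int_{-\infty}^L\min\{v,e^s\}ds$. We claim that, for large $r$,
$$\K_{\psi_r^0}(vr^D)\le r^D(\Omega(v)+1)\qquad\text{for all }v>0.$$
Otherwise there are $r_j\to\infty$ and $a_j'\in\A_{v_jr_j^D}(G)$ with $r_j^{-D}\ip{a_j'}{\psi_{r_j}^0}>\Omega(v_j)+1$. By Lemma \ref{lem-A}(1), $a_j'\chi_{Mr_j}\in\A_{v_j'r_j^D}(G)$, where $v_j'=\min\{v_j,C_1M^D\}$. Along a subsequence, $v_j'\to v$, and these functions converge in the sense of Lemma \ref{lem-limit} to a compactly supported $a'\in\A_v(\GG)$. By (\ref{close}) and Lemma \ref{lem-A},
$$\lim r_j^{-D}\ip{a_j'}{\psi_{r_j}^0}=\ip{a'}b=\int_{-\infty}^L\ip{a'}{\eta*a_s*\eta}ds\le\Omega(v).$$
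This is a contradiction, because $\Omega(v_j)\ge\Omega(v_j')\to\Omega(v)$.

Lemma \ref{lem-A} also gives $\K_{\psi_r^1}\le\K_{\psi_r^0}$, $\K_{\chi_r}\le C_1r^D$ and $\K_{\psi_r}(v)\le v$. With $t=D\log r$, we conclude that
$$e^{-t-y}\K_{\psi_r}(e^{t+y})\le\min\big\{1,\ e^{-y}(\Omega(e^y)+C)/L^*\big\}=:\PP(Z\ge y).$$
This defines a random variable $Z$ without atoms, bounded below and with an exponential upper tail. Indeed, $e^{-y}\Omega(e^y)$ equals $1+L-y$ for $y\le L$ and $e^{L-y}$ for $y\ge L$. Integrating over $y\ge0$,
\begin{equation}\label{EZ}
\E Z\le\frac{L^2/2+L+1+C}{L^*}=\frac{L-C_0}2+1+O\Big(\frac1L\Big).
\end{equation}

\emph{Step 4: conclusion.} By (\ref{EY}) and (\ref{EZ}), we can fix $L$ so that $\E Y'-\E Z\ge\log\kappa-2\ep$. Proposition \ref{pro-Hardy} and (\ref{point}) give, for some $t_1$ independent of $\mu$ and $N$,
$$\int_{t_1}^\infty\big(\E F_\mu(t+Y')\big)^Ne^{-t}dt\le(\E e^{Z/N})^N\mu^{(N)}(e).$$
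As $N\to\infty$, $(\E e^{Z/N})^N\to e^{\E Z}$. Set $Y=Y'-\E Y'$ and translate the variable $t$ by $\E Y'$.
\end{proof}

The next statement provides the building blocks of nearly extremal measures. They replace the measures $\mathbf u_r$ of Section 3.

\begin{pro}\label{pro-up}
For every $\ep>0$ there are $L,s_0\ge1$ and symmetric probability measures $\nu_s$, $s\ge s_0$, continuous in $s$ and supported in $B(e^{s/D})$, with the following property. Let $t\in\mathbb R$, and let $w\ge0$ be an integrable function vanishing on $(-\infty,s_0)$ such that
\begin{equation}\label{w}
\begin{gathered}
w(t)\le1,\qquad|w(s)-w(t)|\le L^{-2}\ \text{ for }|s-t|\le L,\\
w(s)\le2e^{(s-t)/4}\ \text{ for }s\ge t.
\end{gathered}
\end{equation}
Then, for all $a\in\A_{e^t}(G)$,
$$\int_{s_0}^\infty\big(\ip a{\nu_s}-\mathbf 1_{s<t}\big)w(s)\,ds\le\sigma w(t)+\ep.$$
\end{pro}
\begin{proof}
Take $\phi$ and $L_0$ from Proposition \ref{pro-minimax}(2), applied with $\ep/2$. For large $s$, let $\nu_s$ be the probability measure proportional to $\phi\circ\pi_{e^{s/D}}$. By (P2) it has the required support. By (P3) the normalizing sum is equivalent to $e^s$, and $\|\nu_s\|_2\le Ce^{-s/2}$. Thus
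\begin{equation}\label{L2}
|\ip a{\nu_s}|\le\min\{1,Ce^{(t-s)/2}\}\qquad\text{for }a\in\A_{e^t}(G).
\end{equation}

Fix $L\ge L_0$. Suppose that $t_j\to\infty$, and that $a_j'\in\A_{e^{t_j}}(G)$ converge to $a\in\A_1(\GG)$ in the sense of Lemma \ref{lem-limit}, with $r_j=e^{t_j/D}$. Then $\ip{a_j'}{\nu_{t_j-s}}\to\ip{a_s}\phi$ for each $s$. Moreover $\int_{-L}^L\ip{a_s}\phi\,ds\le\ip{k_{a,L}}\phi+2\|\phi\|_2e^{-L/2}$. By bounded convergence and Lemma \ref{lem-limit}, it follows that
\begin{equation}\label{window}
\sup_{a\in\A_{e^t}(G)}\int_{t-L}^{t+L}\big(\ip a{\nu_s}-\mathbf 1_{s<t}\big)ds\le\sigma+\frac\ep2+3\|\phi\|_2e^{-L/2}
\end{equation}
for all large $t$. Choose $s_0$ so that this holds for $t\ge s_0-L$.

We now split the integral in the statement. The range $s<t-L$ contributes at most $0$. By (\ref{L2}), the range $s>t+L$ contributes at most $8Ce^{-L/4}$. If $t<s_0-L$, the middle range contributes nothing and $w(t)=0$. Otherwise, replacing $w(s)$ by $w(t)$ on $[t-L,t+L]$ costs at most $4/L$, and (\ref{window}) applies. A large choice of $L$ gives the result.
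\end{proof}

\section{Exact asymptotics under weak and strong moment conditions}

Assume (\ref{H}) and put $\varrho(t)=\rho(e^{t/D})$. Call a function $f$ \emph{flat} if it is positive near $+\infty$ and $f\circ\log$ is slowly varying. We use the following facts from \cite[Sections 1.2 and 1.5]{BGT}. If $f$ is flat, then $f(t+s)/f(t)\to1$ locally uniformly in $s$, and $f(t)=e^{o(t)}$. For each $\delta>0$, Potter's bound $f(s)\le e^{\delta+\delta|s-t|}f(t)$ holds for all large $s,t$. By (\ref{H}), $\varrho'$ is flat. By Karamata's theorem, $\varrho$ is flat and $\varrho'/\varrho\to0$.

Let $F\ge0$ be nondecreasing on $\mathbb R$, with a flat continuous derivative near $+\infty$. If $|Y|$ has an exponential moment, then
\begin{equation}\label{Taylor}
\E F(t+Y)=F(t)+(\E Y+o(1))F'(t)\qquad(t\to\infty).
\end{equation}
Indeed, on $\{Y\ge-t/2\}$, Potter's bound allows dominated convergence for $(F(t+Y)-F(t))/F'(t)$. On the complement, whose probability is exponentially small, this quotient is at most $e^{o(t)}$ in absolute value.

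\begin{proof}[Proof of Theorem \ref{th-main}(1)]
Put $F=(1-2/\varrho)_+$. For large $t$ its derivative is $f=2\varrho'/\varrho^2$, which is flat. We must show that $\widetilde\Phi_{G,\rho}(n)\sim\kappa I_N$, where $I_N=\int_0^\infty F^Ne^{-t}dt$. Since $I_N\ge F(t)^Ne^{-t}$ for every $t\ge0$, we have $I_N^{1/N}\to1$. So exponentially small terms are negligible, and the lower limit of integration may be moved to any fixed point.

\emph{Lower bound.} If $\mu$ satisfies the weak moment condition, then $F_\mu\ge F$ by (\ref{weak}). Take $Y$ from Proposition \ref{pro-low}. By (\ref{Taylor}), $\E F(t+Y)\ge F(t-\ep)$ for large $t$. Hence $\liminf\widetilde\Phi_{G,\rho}(n)/I_N\ge\kappa e^{-4\ep}$.

\emph{The extremal measure.} For $j\ge1$, let $L_j,s_j,\nu_s^j$ be given by Proposition \ref{pro-up} with $\ep=2^{-j}$. Choose $T_j\ge s_j$ with $T_{j+1}\ge2T_j$, so large that
\begin{equation}\label{Tj}
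\Big|\frac{f(s)}{f(t)}-1\Big|+\frac{L_j}{T_j}\le L_j^{-2}\qquad\text{for }t\ge T_j-L_j,\ |s-t|\le L_j.
\end{equation}
Require also that $F(T_1)\ge1/2$, and that $f(s)\le2e^{(s-t)/4}f(t)$ for $s\ge t\ge T_1$. Let $\Theta_j$ be $0$ before $T_j$, $1$ after $2T_j$, and linear in between. Put $\theta_j=\Theta_j-\Theta_{j+1}$ and
$$\mu=\Big(1-\int\Theta_1f\Big)\mathbf 1_e+\sum_{j\ge1}\int\nu^j_s\,\theta_j(s)f(s)\,ds.$$
Then $\mu(e)\ge1/2$. Since $\nu_s^j$ is supported in $B(e^{s/D})$, the measure $\mu$ satisfies (\ref{weak}).

For $t\ge2T_1$ and $a\in\A_{e^t}(G)$,
$$\ip a\mu-F(t)\le\sum_j\int\big(\ip a{\nu_s^j}-\mathbf 1_{s<t}\big)\theta_j(s)f(s)\,ds.$$
Each $w=\theta_jf/f(t)$ satisfies (\ref{w}) with $L=L_j$. For $t\ge T_j-L_j$ this follows from (\ref{Tj}), and for smaller $t$ the function $w$ vanishes on $[t-L_j,t+L_j]$. So the $j$-th term is at most $(\sigma\theta_j(t)+2^{-j})f(t)$. If $2T_{j+1}\le t$, it is at most $0$, and $\theta_j(t)=0$. Summing over $j$,
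$$\K_\mu(e^t)\le F(t)+(\sigma+o(1))f(t).$$
Let $\gamma=\log\kappa+\ep=\sigma-1+\ep$. By (\ref{Taylor}), $\K_\mu(e^t)\le\E F(t+\gamma+\mathbf e)<1$ for large $t$. Proposition \ref{pro-major}, with $t_2=\infty$, gives $\limsup\mu^{(N)}(e)/I_N\le\kappa e^\ep$. As $\ep$ is arbitrary and $\mu$ does not depend on it, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(2)]
Put $m=N-1$ and $h_0(t)=t+\log\varrho'(t)$. Set
$$A(u)=\int_{-\infty}^ue^{h_0/m}\varrho'\,dt,\qquad J_N=\max_u\,(\varrho(u)-2)_+^NA(u)^{-m}.$$
After the substitution $r=e^{t/D}$, the claim is that $\Phi_{G,\rho}(n)\sim\kappa J_N$.

\emph{Step 1: the maximizer.} On any half-line $(-\infty,T]$ we have $\varrho'(t)\asymp e^{t/D}$. Hence
\begin{equation}\label{small}
A(u)=\varrho(u)-1+O(1/N)\qquad\text{uniformly in }u\le T.
\end{equation}
For fixed $N$, $A(u)$ grows exponentially and $\varrho(u)$ does not. So the maximum is attained at some $U=U_N$ with $\varrho(U)>2$. The vanishing of the derivative gives
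\begin{equation}\label{crit}
A(U)=\frac mN(\varrho(U)-2)e^{h_0(U)/m}.
\end{equation}
By (\ref{small}), this is impossible along a subsequence on which $U$ is bounded. Thus $U\to\infty$, $A(U)\to\infty$, and
\begin{equation}\label{JN}
J_N\sim\varrho(U)e^{1-h_0(U)}=e^{1-U}\varrho(U)/\varrho'(U).
\end{equation}
In particular, $e^{-U}$ and $e^{-h_0(U)}$ are both $o(J_N)$.

\emph{Step 2: an admissible measure.} Fix $\ep\in(0,1)$ and take $L,s_0,\nu_s$ from Proposition \ref{pro-up}. Let $\gamma=\log\kappa+2\ep$. Choose $L'\ge\max\{L,|\gamma|\}$ and $\delta\in(0,L^{-2}/8)$ so that
\begin{equation}\label{Lprime}
\E\min\{\gamma+\mathbf e,L'\}-3\delta\,\E|\gamma+\mathbf e|\ge\sigma+\ep.
\end{equation}
The function $h(t)=\int_{t-1/2}^{t+1/2}h_0$ satisfies $h-h_0\to0$ and $h'\to1$ at $+\infty$. Increase $s_0$ so that $|h-h_0|\le\ep$ and $|h'-1|\le\delta$ on $[s_0,\infty)$. For large $N$, define $U'>s_0$ by $h(U')=h_0(U)-1-2\ep$. Then $U-U'\to1+2\ep$. Set
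$$F(t)=e^{(h(t)-h(U'))/m},\qquad f(t)=h'(t)F(t)/m\qquad(s_0\le t\le U').$$
Extend $F$ by constants and $f$ by $0$ outside this interval, and put
$$\mu=F(s_0)\mathbf 1_e+\int_{s_0}^{U'}\nu_sf(s)\,ds.$$
By the support property of $\nu_s$, we have $\sum\rho(|g|)\mu(g)\le1+\int_{\mathbb R}(1-F)\varrho'$.

To bound this integral, let $F_1=e^{(h_0-\ep-h(U'))/m}$. By (\ref{crit}) and $e^{1/m}\ge N/m$,
$$\int_{-\infty}^UF_1\varrho'\ge e^{\ep/m}(\varrho(U)-2).$$
We have $F\ge F_1$ on $[s_0,U']$, and $F\ge F_1-C/N$ on the rest of $(-\infty,U]$. The integral of $\varrho'$ over that remaining set is at most $\varrho(s_0)+\varrho(U)-\varrho(U')=o(\varrho(U))$. So $\int_{-\infty}^UF\varrho'\ge\varrho(U)-2$ for large $N$, that is,
\begin{equation}\label{budget}
\int_{\mathbb R}(1-F)\varrho'\le1.
\end{equation}
Thus $\mu$ satisfies the strong moment condition.

By (\ref{budget}), $(1-F(t))(\varrho(t)-1)\le1$ for all $t$. At a fixed $t$ with $\varrho(t)\ge4$, this gives $\mu(e)\ge F(s_0)\ge2/3-o(1)$. At $t=U'-K$, it gives $\limsup\varrho(U)/N\le1/K$ for every $K>0$. Hence
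\begin{equation}\label{oN}
\varrho(U)=o(N).
\end{equation}

\emph{Step 3: the upper bound.} Let $t_1=s_0+L'$ and $t_2=U'-L'$. For large $N$ and $t_1\le t<t_2$, the function $w=f/f(t)$ satisfies $|w(s)-1|\le3\delta$ for $|s-t|\le L'$, and it satisfies (\ref{w}). Proposition \ref{pro-up} and (\ref{Lprime}) give
$$\K_\mu(e^t)\le F(t)+(\sigma+\ep)f(t)\le\E F(t+\gamma+\mathbf e).$$
Apply Proposition \ref{pro-major}. We have $e^{-t_2}=o(J_N)$ and
$$\K_\mu(e^{t_1})^N\le(1+C/N)^NF(t_1)^m=O(e^{-h_0(U)})=o(J_N).$$
Since $F^N\le F^m$, and $e^{h(t)-t}\le e^\ep\varrho'(t)$ for $t\ge s_0$,
$$\int_\gamma^{U'}F^Ne^{-t}dt\le e^{-h(U')}\big(e^\ep\varrho(U)+O(1)\big)\sim e^{3\ep}J_N.$$
Therefore $\limsup\Phi_{G,\rho}(n)/J_N\le\kappa e^{5\ep}$.

\emph{Step 4: the lower bound.} Take $Y$ and $t_0$ from Proposition \ref{pro-low}. For $T\ge t_0$, let $\Theta$ be $0$ before $T$, $1$ after $T+1$, and linear in between. Put
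$$\varrho_1(t)=1+(\varrho(t-\ep)-1)\Theta(t),\qquad\varrho_1(-\infty)=1.$$
We claim that, if $T$ is large enough,
\begin{equation}\label{rho1}
\E\varrho_1(t-Y)\le\varrho(t)\qquad\text{for all }t\ge0.
\end{equation}
Indeed, $\varrho_1\le\varrho(\cdot-\ep)$, so (\ref{Taylor}) gives the inequality for $t\ge t_3$, with $t_3$ independent of $T$. On $[0,t_3]$, the left side tends uniformly to $1$ as $T\to\infty$, while $\varrho(t)\ge\rho(1)>1$. Fix such a $T$.

Now let $\mu$ be any symmetric probability measure satisfying the strong moment condition. Let $X$ have law $\mu$ and be independent of $Y$. The function $\bar F(t)=\E F_\mu(t+Y)$ is the distribution function of $D\log|X|-Y\in[-\infty,\infty)$. By (\ref{rho1}),
\begin{equation}\label{budget2}
\int_{\mathbb R}(1-\bar F)\varrho_1'=\E\varrho_1(D\log|X|-Y)-1\le1.
\end{equation}
For large $N$, it follows that $\int_T^{U+\ep}\bar F\varrho_1'\ge\varrho(U)-2$. H\"older's inequality yields
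$$(\varrho(U)-2)^N\le\Big(\int_T^\infty\bar F^Ne^{-t}dt\Big)\Big(\int_T^{U+\ep}(e^t\varrho_1')^{1/m}\varrho_1'\,dt\Big)^m.$$
Split the last integral at $T+1$. The first part is at most $\varrho(T+1-\ep)-1+O(1/N)$, and the second equals $e^{\ep/m}(A(U)-A(T+1-\ep))$. By (\ref{small}), their sum is at most $e^{\ep/m}A(U)+O(1/N)$. Since $A(U)\to\infty$, we obtain
$$\int_T^\infty\bar F^Ne^{-t}dt\ge(e^{-\ep}-o(1))J_N,$$
uniformly in $\mu$. Proposition \ref{pro-low} gives $\liminf\Phi_{G,\rho}(n)/J_N\ge\kappa e^{-4\ep}$. Together with Step 3, this proves that $\Phi_{G,\rho}(n)\sim\kappa J_N$.

\emph{Step 5: a fixed measure.} Let $\mu$ be fixed, with $\sum\rho(|g|)\mu(g)<\infty$. Then $\E\varrho(D\log|X|-Y-\ep)<\infty$. By dominated convergence, the left side of (\ref{budget2}) tends to $0$ as $T\to\infty$. Fix $T$ so that it is at most $1/2$. The rest of Step 4 applies with $\varrho(U)-3/2$ in place of $\varrho(U)-2$, and gives
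$$\mu^{(N)}(e)\ge c\Big(1+\frac1{2(\varrho(U)-2)}\Big)^NJ_N.$$
The factor in front of $J_N$ tends to infinity by (\ref{oN}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-log}]
Let $\rho(r)=1+\log(1+r)$. The substitution $x=\rho(r)$ gives
$$I_N\sim De^D\int_2^\infty(1-2/x)^Ne^{-Dx}dx.$$
The exponent is $-Dx-2N/x-2N/x^2+O(N/x^3)$. Laplace's method at $x_0=\sqrt{2N/D}$ gives $I_N\sim\sqrt{\pi Dx_0}\,e^{-2Dx_0}$, and $Dx_0=2\sqrt{Dn}$.

Next, with $z=D(\varrho(u)-1)$, we have $h_0(u)=z-\log D+(D+1)\log(1-e^{-z/D})$. The last term is integrable in $z$ and decays exponentially. So $A(u)=D^{-1-1/m}m(e^{z/m}-1)+O(1/N)$ uniformly in $u$, and
$$J_N\sim\max_{z>D}\ (z-D)\Big(1-\frac Dz\Big)^m\Big(\frac{z/m}{e^{z/m}-1}\Big)^m.$$
The maximum is attained at $z=\sqrt{2Dm}+O(1)$. There the logarithm of the expression is
$$\log z-\frac{Dm}z-\frac z2-\frac{D^2m}{2z^2}-\frac{z^2}{24m}+o(1).$$
Hence $J_N\sim2\sqrt{Dn}\,e^{-2\sqrt{Dn}-D/3}$.

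For the remaining assertions, we show that under (\ref{H}),
\begin{equation}\label{logs}
-\log I_N\sim\min_{t\ge0}\Big\{t+\frac{2N}{\varrho(t)}\Big\},\qquad-\log J_N\sim U,\qquad\int_0^U\varrho\sim N.
\end{equation}
The first relation follows from $-\log F\sim2/\varrho$, for $F=(1-2/\varrho)_+$, and from
$$\max_{t\ge0}F^Ne^{-t}\le I_N\le\ep^{-1}\max_{t\ge0}F^Ne^{-(1-\ep)t}.$$
The second follows from (\ref{JN}). For the third, (\ref{crit}) and (\ref{oN}) give
$$\int_{-\infty}^U\big(1-e^{(h_0(t)-h_0(U))/m}\big)\varrho'(t)\,dt=1+\frac{\varrho(U)-2}N\to1.$$
The bracket is at least $-C/N$ everywhere, and at least $1-e^{-U/(3m)}$ for $t\le U/2$. As $\varrho(U/2)\to\infty$, this forces $U=o(N)$. By Potter's bound and (\ref{oN}), the integral is then $(1+o(1))N^{-1}\int_0^U(U-t)\varrho'(t)dt+o(1)$. Integration by parts proves (\ref{logs}).

For $\rho=(1+\log_{[k]})^\beta$, we have $\varrho(t)\sim(t/D)^\beta$ if $k=1$, and $\varrho(t)\sim(\log_{[k-1]}t)^\beta$ if $k\ge2$. Inserting these in (\ref{logs}) gives the stated equivalents.
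\end{proof}

\end{document}
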